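\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Siu--Sampson Theorem for Harmonic and
Pseudoharmonic Maps from Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the rigidity theorem of Petit and of Chong, Dong, Ren
and Yang for maps from Sasakian manifolds. Basicity and CR pluriharmonicity are
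read off together from one divergence formula, which serves for harmonic and
pseudoharmonic maps alike. CR holomorphicity follows without passing to the
K\"ahler cone.
\end{abstract}

\section{Introduction}

Siu \cite{Siu} proved in 1980 that a harmonic map of sufficiently large rank from
a compact K\"ahler manifold to a K\"ahler manifold of strongly negative curvature
is holomorphic or anti-holomorphic. His tool was a Bochner formula free of the
curvature of the domain. Sampson \cite{Sam} adapted it to Riemannian targets of
nonpositive Hermitian curvature, where it yields pluriharmonicity.

Petit \cite{Pet} carried this theory over to harmonic maps from Sasakian
manifolds by means of spinors. Chong, Dong, Ren and Yang \cite{CDRY} used moving
frames and included pseudoharmonic maps. Their main result
\cite[Theorems 6.1, 6.2, 7.2]{CDRY} concerns a harmonic or pseudoharmonic map
$\phi$ from a compact Sasakian manifold $M^{2m+1}$ with Reeb field $T$. If the
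target has nonpositive Hermitian curvature, then $\phi$ is basic, that is
$d\phi(T)=0$, it is CR pluriharmonic, and the Hermitian curvature vanishes on
$d\phi(T_{1,0}M)$. If the target is K\"ahler with strongly negative curvature and
$\phi$ has rank at least $3$ somewhere, then $\phi$ is CR holomorphic or CR
anti-holomorphic.

The proof in \cite{CDRY} starts from a list of third order commutation relations
and has four stages. Two Bochner formulas, one for each equation, show that
$d\phi(T)$ is horizontally parallel. A second integration shows that
$d\phi(T)=0$. This removes the Reeb terms from a Sampson type formula, which is
integrated in its turn. Finally, Siu's results are applied on the K\"ahler cone.
For harmonic metrics on flat bundles, Biswas and Kasuya \cite{BK} adapted Petit's
argument, and Wu and Zhang \cite{WZ} replaced the spinors by a maximum principle.
There too the Reeb direction is treated in a separate step.

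In this paper we show that basicity need not be proved first. We treat $T$ as one
more direction of type $(1,0)$. Along $T_{1,0}M\oplus\mathbb{C}T$ the
Tanaka--Webster connection has neither torsion nor curvature, so Sampson's
computation applies to an arbitrary smooth map, with a single commutation of
derivatives (Proposition \ref{main}). In the notation of Section 2, its
integrated form is
\[
\int_M\ip{\tau^\theta}{\tau}
=\int_M\Big\{4\sum_{a=0}^m\sum_{\gamma=1}^m
\big(|S_{a\bar\gamma}|^2-K(\phi_a,\phi_\gamma)\big)+m(m-1)|d\phi(T)|^2\Big\}.
\]
The left side pairs the tension field with the pseudo-tension field, so it
vanishes under either equation. Every term on the right is nonnegative when the
Hermitian curvature $K$ is nonpositive. For $m\ge2$ this gives basicity, CR
pluriharmonicity and the vanishing of the curvature term at once, and for $m=1$
one more integration by parts is needed (Theorem \ref{pluri}). The same
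$m+1$ directions give an elliptic system on $M$ itself, from which we obtain CR
holomorphicity (Theorem \ref{siu}). We also recover the companion results of
\cite{CDRY} for nonpositive sectional curvature, complete domains and Hermitian
symmetric targets (Theorems \ref{basic}, \ref{complete} and Corollary
\ref{sym}). The proof of the main result does not use them.

The formula has close predecessors, and we claim no novelty for its two parts
taken separately. The part $a=0$ is a form of the Bochner formula
\cite[Lemma 5.1]{CDRY}. The part $a\ge1$ goes back to Graham and Lee \cite{GL}
for functions. Versions for maps occur in the study of the Paneitz operator in
\cite[Section 4]{CDRY}, in Li and Son \cite[Theorem 1.2]{LS} for K\"ahler
targets, and in Petit \cite{Pet2} for CR targets. For a different equation, with
K\"ahler target and $m\ge2$, Siu type arguments give basicity and
pluriharmonicity in \cite{DLZ,HL}. Our contribution is to obtain both parts from
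one short computation and to observe that their sum has a sign under both
equations. The extra step for $m=1$ is the argument of \cite[Lemma 5.2]{CDRY},
and Section 5 follows Siu's scheme of linear algebra and unique continuation. Both are
proved here. Beyond the defining properties of the Tanaka--Webster connection and
standard tensor calculus, the proof of the main result quotes only Aronszajn's
unique continuation theorem.

\tableofcontents

\section{Preliminaries}

All manifolds are connected and without boundary, and all maps are smooth.

\subsection{Sasakian structures}

Let $(M^{2m+1},J,\theta)$, $m\ge1$, be a strictly pseudoconvex CR manifold with
Levi distribution $H=\ker\theta$ and Reeb field $T$. Thus $\theta(T)=1$,
$d\theta(T,\cdot)=0$ and $H\otimes\mathbb{C}=T_{1,0}M\oplus T_{0,1}M$. We put
$JT=0$. The Webster metric is $g_\theta=d\theta(\cdot,J\cdot)+\theta\otimes\theta$.
The Tanaka--Webster connection $\nabla$ makes $g_\theta$, $J$, $\theta$ and $T$
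parallel, and hence also $d\theta$ (see \cite[Chapter 1]{DT}). We assume
throughout that $M$ is \emph{Sasakian}, which means that the torsion of $\nabla$
is
\begin{equation}\label{tor}
T_\nabla(X,Y)=d\theta(X,Y)\,T\qquad\text{for all }X,Y\in TM.
\end{equation}
Since $\nabla$ is metric and $T_\nabla(X,\cdot)$ is trace-free, the Riemannian
divergence of a vector field $X$ is the trace of $\nabla X$.

Take a local unitary frame $Z_1,\dots,Z_m$ of $T_{1,0}M$ and add to it
\[
Z_0=T/\sqrt2 .
\]
Our index ranges are
\[
a,b=0,1,\dots,m,\qquad \alpha,\gamma=1,\dots,m,
\]
and $Z_{\bar a}=\overline{Z_a}$, so that $Z_{\bar0}=Z_0$. All sums are written
explicitly. We have
\begin{equation}\label{levi}
d\theta(Z_a,Z_b)=0,\qquad d\theta(Z_a,Z_{\bar\gamma})=i\delta_{a\gamma}.
\end{equation}

\subsection{Maps and curvature conditions}

Let $(N,h)$ be a Riemannian manifold. We write $\ip{\cdot}{\cdot}$ for the
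complex \emph{bilinear} extension of $h$, and $|u|^2=\ip{u}{\bar u}$. With the
convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Hermitian curvature of
$N$ is the real number
\[
K(u,v)=\ip{R^N(u,v)\bar v}{\bar u},\qquad u,v\in T_yN\otimes\mathbb{C}.
\]
If $N$ is K\"ahler, it depends only on the $(1,1)$-part of $u\wedge v$.

\begin{definition}[\cite{Sam,Siu}]
$N$ has \emph{nonpositive Hermitian curvature} if $K\le0$. For a K\"ahler
manifold this is also called \emph{strongly semi-negative curvature}, and the
curvature is \emph{strongly negative} if $K(u,v)<0$ whenever
$(u\wedge v)^{1,1}\neq0$.
\end{definition}

For a map $\phi:M\to N$, we also denote by $\nabla$ the connections induced by
the Tanaka--Webster connection and the Levi-Civita connection of $N$. Set
\[
V=d\phi(T),\qquad \beta(X,Y)=(\nabla_Yd\phi)(X).
\]
For barred or unbarred indices $A,B,C$ we write
\[
\phi_A=d\phi(Z_A),\qquad \phi_{AB}=\beta(Z_A,Z_B),\qquad
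\phi_{ABC}=(\nabla_{Z_C}\beta)(Z_A,Z_B).
\]
The pseudo-tension field and the tension field of $\phi$ are
\[
\tau=\operatorname{trace}(\beta|_{H\times H}),\qquad
\tau^\theta=\operatorname{trace}\beta=\tau+\nabla_TV .
\]
The latter is the usual tension field for $g_\theta$, because $\nabla$ computes
the Riemannian divergence.

\begin{definition}[cf.\ \cite{CDRY}]
The map $\phi$ is \emph{harmonic} if $\tau^\theta=0$, \emph{pseudoharmonic} if
$\tau=0$, and \emph{basic} if $V=0$. It is \emph{CR pluriharmonic} if
$\beta(X,Y)+\beta(JX,JY)=0$ on $H$, that is, if all $\phi_{\bar\alpha\gamma}$
vanish. When $(N,J')$ is K\"ahler, $\phi$ is \emph{CR holomorphic} if
$d\phi\circ J=J'\circ d\phi$, and \emph{CR anti-holomorphic} if
$d\phi\circ J=-J'\circ d\phi$.
\end{definition}

Let $S$ be the symmetric part of $\beta$, and put
$S_{a\bar\gamma}=S(Z_a,Z_{\bar\gamma})$. Since
$\beta(X,Y)-\beta(Y,X)=d\phi(T_\nabla(X,Y))$, we have
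$\beta=S+\frac12d\theta\otimes V$. By \eqref{levi},
\begin{equation}\label{second}
\phi_{\bar\gamma a}=S_{a\bar\gamma}-\tfrac i2\delta_{a\gamma}V,\qquad
\phi_{\bar a\gamma}=\overline{S_{a\bar\gamma}}-\tfrac i2\delta_{a\gamma}V .
\end{equation}
The vectors $S_{\gamma\bar\gamma}$ are real with sum $\frac12\tau$, and
$\phi_{\bar00}=\frac12(\tau^\theta-\tau)$. Hence
\begin{equation}\label{traces}
\sum_\gamma\phi_{\bar\gamma\gamma}=\tfrac12(\tau-imV),\qquad
\sum_a\phi_{\bar aa}=\tfrac12(\tau^\theta-imV).
\end{equation}

\section{A commutation relation and a Bochner type formula}

In this section $\phi$ is any map from a Sasakian manifold to a Riemannian
manifold.

\begin{lemma}\label{comm}
$\phi_{\bar\gamma ab}-\phi_{\bar\gamma ba}=-R^N(\phi_a,\phi_b)\phi_{\bar\gamma}$.
\end{lemma}

\begin{proof}
The torsion \eqref{tor} is parallel and satisfies
$T_\nabla(T_\nabla(\cdot,\cdot),\cdot)=0$. So the curvature $R$ of $\nabla$ obeys
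the first Bianchi identity without torsion terms:
\[
R(Z_b,Z_a)Z_{\bar\gamma}=-R(Z_a,Z_{\bar\gamma})Z_b-R(Z_{\bar\gamma},Z_b)Z_a .
\]
The subbundles $T_{0,1}M$ and $T_{1,0}M\oplus\mathbb{C}T$ are parallel and
complementary. The left side lies in the first and the right side in the second,
so both vanish. Also $T_\nabla(Z_b,Z_a)=0$ by \eqref{levi}. The Ricci identity for
$d\phi$ therefore contains only the curvature of $N$, as asserted.
\end{proof}

Define a complex vector field by
\begin{equation}\label{W}
W=\sum_{a,\gamma}\Big(\ip{\phi_{\bar a}}{\phi_{\bar\gamma a}}Z_\gamma
-\ip{\phi_{\bar a}}{\phi_{\bar\gamma\gamma}}Z_a\Big).
\end{equation}
The sums are contractions with the global parallel tensors
$\sum_\gamma Z_\gamma\otimes Z_{\bar\gamma}$ and $\sum_aZ_a\otimes Z_{\bar a}$.
Thus $W$ is globally defined, and covariant differentiation commutes with the
sums.

\begin{proposition}\label{main}
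\begin{equation}\label{bochner}
\dv\re W=\sum_{a,\gamma}\Big(|S_{a\bar\gamma}|^2-K(\phi_a,\phi_\gamma)\Big)
+\frac{m(m-1)}4|V|^2-\frac14\ip{\tau^\theta}{\tau}.
\end{equation}
\end{proposition}

\begin{proof}
The product rule gives
\begin{equation}\label{leibniz}
\dv W=\sum_{a,\gamma}\ip{\phi_{\bar a\gamma}}{\phi_{\bar\gamma a}}
-\sum_{a,\gamma}\ip{\phi_{\bar aa}}{\phi_{\bar\gamma\gamma}}
+\sum_{a,\gamma}\ip{\phi_{\bar a}}
{\phi_{\bar\gamma a\gamma}-\phi_{\bar\gamma\gamma a}} .
\end{equation}
By \eqref{second}, the first sum has real part
$\sum|S_{a\bar\gamma}|^2-\frac m4|V|^2$. By \eqref{traces}, the second has real
part $\frac14\ip{\tau^\theta}{\tau}-\frac{m^2}4|V|^2$. By Lemma \ref{comm}, the
third equals $-\sum K(\phi_a,\phi_\gamma)$.
\end{proof}

\section{Basicity and CR pluriharmonicity}

The first theorem contains \cite[Theorems 6.1, 6.2]{CDRY}.

\begin{theorem}\label{pluri}
Let $\phi:M\to N$ be harmonic or pseudoharmonic, where $M$ is compact Sasakian and
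$N$ has nonpositive Hermitian curvature. Then $\phi$ is basic and CR
pluriharmonic, and
\begin{equation}\label{vanish}
K(\phi_\alpha,\phi_\gamma)=0\qquad\text{for all }\alpha,\gamma .
\end{equation}
In particular, this holds when $N$ is K\"ahler with strongly semi-negative
curvature.
\end{theorem}

\begin{proof}
Under either equation $\ip{\tau^\theta}{\tau}=0$. The other terms on the right of
\eqref{bochner} are nonnegative, so the divergence theorem gives
\[
S_{a\bar\gamma}=0,\qquad K(\phi_a,\phi_\gamma)=0,\qquad (m-1)V=0 .
\]
In view of \eqref{second}, this proves the theorem when $m\ge2$.

It remains to prove $V=0$ when $m=1$. We have
$\nabla_{Z_\gamma}V=\sqrt2\,\overline{S_{0\bar\gamma}}=0$. By \eqref{traces}, the
vector field $U=i\sum_\gamma\ip{V}{\phi_{\bar\gamma}}Z_\gamma$ therefore satisfies
\begin{equation}\label{U}
\dv\re U=\re\big(\tfrac i2\ip{V}{\tau-imV}\big)=\tfrac m2|V|^2 ,
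\end{equation}
and integration gives $V=0$.
\end{proof}

\begin{remark}
The equation for $\phi$ entered only through the inequality
$\int_M\ip{\tau^\theta}{\tau}\le0$, so the theorem holds under this hypothesis.
\end{remark}

The rest of this section is not needed for Section 5. First, the terms with $a=0$
give basicity under a weaker curvature assumption. This result is due to Petit
\cite{Pet} for harmonic maps, and is \cite[Theorem 5.1]{CDRY} for pseudoharmonic
maps.

\begin{theorem}\label{basic}
Let $\phi:M\to N$ be harmonic or pseudoharmonic, where $M$ is compact Sasakian and
$N$ has nonpositive sectional curvature. Then $\phi$ is basic, and hence both
harmonic and pseudoharmonic.
\end{theorem}

\begin{proof}
The terms of \eqref{W} with $a=0$ form a global vector field $W_0$. As $Z_0$ is
parallel, $\dv W_0$ consists of the terms of \eqref{leibniz} with $a=0$. Using
$\phi_{\bar00}=\frac12(\tau^\theta-\tau)$ and $\ip{\tau^\theta}{\tau}=0$, we get
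\[
\dv\re W_0=\sum_\gamma\Big(|S_{0\bar\gamma}|^2-K(\phi_0,\phi_\gamma)\Big)
+\tfrac14|\tau|^2 .
\]
Since $\phi_0$ is real,
$K(\phi_0,\phi_\gamma)=K(\phi_0,\re\phi_\gamma)
+K(\phi_0,\operatorname{Im}\phi_\gamma)\le0$.
Integration gives $S_{0\bar\gamma}=0$. Then \eqref{U} holds, whatever the value of
$m$, and so $V=0$.
\end{proof}

Next we let $M$ be complete and noncompact, with geodesic balls $B_r$ about a fixed
point, and put $e(\phi)=\frac12|d\phi|^2$. The following statement is
\cite[Theorems 5.2, 6.3, 6.4]{CDRY}. The differential inequality in its proof is
the one used there, a technique of Pigola, Rigoli and Setti (cf.\ \cite{PRS}).

\begin{theorem}\label{complete}
Theorems \ref{pluri} and \ref{basic} hold for a complete noncompact Sasakian
manifold $M$, provided that
$\big(\int_{\partial B_r}e(\phi)\big)^{-1}\notin L^1(+\infty)$.
\end{theorem}

\begin{proof}
Suppose that a real vector field $X$ and a continuous function $f\ge0$ satisfy
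\begin{equation}\label{pair}
\dv X\ge f,\qquad |X|^2\le C\,e(\phi)f
\end{equation}
for a constant $C$. Put $F(r)=\int_{B_r}f$. The divergence theorem, the
Cauchy--Schwarz inequality and the co-area formula give
$F(r)^2\le CF'(r)\int_{\partial B_r}e(\phi)$ for almost every $r$. If $F(r_0)>0$,
then $\int_{r_0}^\infty\big(\int_{\partial B_r}e(\phi)\big)^{-1}dr\le C/F(r_0)$,
contrary to the hypothesis. Hence $f=0$ and $X=0$.

Compactness was used above only to show that the nonnegative divergences of
$\re W$, $\re W_0$ and $\re U$ vanish. By \eqref{second},
\begin{align*}
\re W&=\re\sum_{a,\gamma}\Big(\ip{\phi_{\bar a}}{S_{a\bar\gamma}}Z_\gamma
-\ip{\phi_{\bar a}}{S_{\gamma\bar\gamma}}Z_a\Big)+\tfrac{m-1}2\re U,\\
\re W_0&=\re\sum_\gamma\ip{\phi_0}{S_{0\bar\gamma}}Z_\gamma
-\tfrac12\ip{\phi_0}{\tau}Z_0 .
\end{align*}
So each of the three fields satisfies \eqref{pair} at the step where it is used,
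with $f$ equal respectively to
\[
\sum_{a,\gamma}|S_{a\bar\gamma}|^2+\tfrac{m(m-1)}4|V|^2,\qquad
\sum_\gamma|S_{0\bar\gamma}|^2+\tfrac14|\tau|^2,\qquad
\tfrac m2|V|^2 .\qedhere
\]
\end{proof}

\section{Results of Siu--Sampson type}

Now let $N$ be K\"ahler. For $X\in T_{1,0}M$, let $p(X)$ and $q(X)$ be the parts of
$d\phi(X)$ of type $(1,0)$ and $(0,1)$. A basic map is CR holomorphic exactly when
$q=0$, and CR anti-holomorphic exactly when $p=0$.

We use Aronszajn's theorem \cite{Aro} in the following form. \emph{If a smooth
$\mathbb{R}^k$-valued function $u$ on a connected Riemannian manifold locally
satisfies $|\Delta u|\le C(|u|+|du|)$ and vanishes on a nonempty open set, then
$u\equiv0$.}

\begin{lemma}\label{uc}
Let $\phi$ be a basic CR pluriharmonic map from a Sasakian manifold to a K\"ahler
manifold. If $p$ or $q$ vanishes on a nonempty open set, then it vanishes
identically.
\end{lemma}

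\begin{proof}
We have $\phi_{\alpha\bar\gamma}=0$ and $\phi_{\alpha\bar0}=\phi_{0\alpha}=0$.
Since $J'$ is parallel, it follows that
$\nabla_{Z_{\bar a}}p=0$ and $\nabla_{Z_{\bar a}}q=0$ for $a=0,\dots,m$. In local
frames, the vector $u$ of components of $p$ or of $q$ thus solves
$Z_{\bar a}u=A_au$ with smooth matrices $A_a$. Apply $Z_a$ and sum over $a$. The
operator $2\sum_aZ_aZ_{\bar a}$ differs from the Laplacian $\Delta$ of $g_\theta$
by first order terms, so $|\Delta u|\le C(|u|+|du|)$ locally. By Aronszajn's
theorem the interior of the zero set of $p$, or of $q$, is closed in $M$. As $M$
is connected, the lemma follows.
\end{proof}

We can now complete the proof of the main result with \cite[Theorem 7.2]{CDRY}.

\begin{theorem}\label{siu}
Let $\phi:M\to N$ be harmonic or pseudoharmonic, where $M$ is compact Sasakian and
$N$ is K\"ahler with strongly negative curvature. If
$\rank_{\mathbb{R}}d\phi\ge3$ at some point $x$, then $\phi$ is CR holomorphic or
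CR anti-holomorphic.
\end{theorem}

\begin{proof}
By Theorem \ref{pluri}, $\phi$ is basic and CR pluriharmonic. By \eqref{vanish}
and strong negativity, $(\phi_\alpha\wedge\phi_\gamma)^{1,1}=0$, that is,
\[
p(X)\otimes q(Y)=p(Y)\otimes q(X)\qquad\text{for all }X,Y\in T_{1,0}M .
\]
Suppose that $p$ and $q$ are both nonzero at some point, and choose $X$ there
outside both kernels. For each $Y$ the relation gives $q(Y)=\lambda q(X)$ for some
$\lambda\in\mathbb{C}$, and then $p(Y)=\lambda p(X)$. So $d\phi(T_{1,0}M)$ is a
complex line. As $V=0$, the real rank of $d\phi$ at that point is at most $2$.

Near $x$ the rank is at least $3$. One of $p,q$ is nonzero at $x$, hence near $x$,
and so the other vanishes near $x$. By Lemma \ref{uc} it vanishes on $M$.
\end{proof}

Finally, let $G/G_0$ be a Hermitian symmetric space of noncompact type with no
hyperbolic plane factor, and let $\mathfrak g=\mathfrak g_0\oplus\mathfrak p$ be the
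Cartan decomposition. Here $K(u,v)\le0$, with equality exactly when $[u,v]=0$
\cite{Sam}. Carlson and Toledo \cite{CT} proved the following algebraic fact: an
abelian subspace of $\mathfrak p\otimes\mathbb{C}$ of at least half the dimension is
the $(1,0)$-space of an invariant complex structure. There are finitely many such
structures, all K\"ahler. As in \cite[Theorem 7.1]{CDRY}, this has the following
consequence.

\begin{corollary}\label{sym}
Let $\phi:M\to N$ be harmonic or pseudoharmonic, where $M$ is compact Sasakian and
the universal cover of $N$ is such a space $G/G_0$. If $d\phi$ is surjective at some
point, then the lift of $\phi$ to the universal covers is CR holomorphic for an
invariant complex structure on $G/G_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{pluri}, the lift is basic and CR pluriharmonic, and it maps each
$(1,0)$-space onto an abelian subspace $A$. On the open set where it is a
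submersion, $A+\bar A=\mathfrak p\otimes\mathbb{C}$, so $A$ is the $(1,0)$-space of
an invariant complex structure. This open set is thus covered by finitely many
closed sets $\{q=0\}$, one for each structure. One of them has an interior point,
and Lemma \ref{uc} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order,
J. Math. Pures Appl. (9) 36 (1957), 235--249.

\bibitem{BK} I. Biswas and H. Kasuya, Higgs bundles and flat connections over
compact Sasakian manifolds, arXiv:1905.06178.

\bibitem{CT} J. A. Carlson and D. Toledo, Harmonic mappings of K\"ahler manifolds to
locally symmetric spaces, Publ. Math. IH\'ES 69 (1989), 173--201.

\bibitem{CDRY} T. Chong, Y. Dong, Y. Ren and G. Yang, On harmonic and pseudoharmonic
maps from strictly pseudoconvex CR manifolds, arXiv:1505.02170. Published as: On
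harmonic and pseudoharmonic maps from pseudo-Hermitian manifolds, Nagoya Math. J.
234 (2019). Statement numbers refer to the arXiv version.

\bibitem{DLZ} Y. Dong, H. Liu and B. Zhao, On $\bar\partial_b$-harmonic maps from
pseudo-Hermitian manifolds to K\"ahler manifolds, arXiv:2504.01439.

\bibitem{DT} S. Dragomir and G. Tomassini, Differential Geometry and Analysis on CR
Manifolds, Progr. Math. 246, Birkh\"auser, 2006.

\bibitem{GL} C. R. Graham and J. M. Lee, Smooth solutions of degenerate Laplacians on
strictly pseudoconvex domains, Duke Math. J. 57 (1988), 697--720.

\bibitem{HL} X. Huang and H. Liu, Schwarz lemmas and rigidity of
$\bar\partial_b$-harmonic maps, arXiv:2610.05181.

\bibitem{LS} S.-Y. Li and D. N. Son, CR-analogue of Siu-$\partial\bar\partial$-formula
and applications to rigidity problem for pseudo-Hermitian harmonic maps,
arXiv:1709.09395.

\bibitem{Pet} R. Petit, Harmonic maps and strictly pseudoconvex CR manifolds,
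Comm. Anal. Geom. 10 (2002), 575--610.

\bibitem{Pet2} R. Petit, Mok--Siu--Yeung type formulas on contact locally
sub-symmetric spaces, arXiv:0706.3837.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, Vanishing and Finiteness Results
in Geometric Analysis, Progr. Math. 266, Birkh\"auser, 2008.

\bibitem{Sam} J. H. Sampson, Applications of harmonic maps to K\"ahler geometry,
Contemp. Math. 49 (1986), 125--134.

\bibitem{Siu} Y.-T. Siu, The complex-analyticity of harmonic maps and the strong
rigidity of compact K\"ahler manifolds, Ann. of Math. (2) 112 (1980), 73--111.

\bibitem{WZ} D. Wu and X. Zhang, Harmonic metrics and semi-simpleness,
arXiv:2304.10800.

\end{thebibliography}

\end{document}
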